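\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}\newcommand{\B}{\mathcal B}\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}\newcommand{\HH}{\mathcal H}\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\tu}{\mathbf 1}
\newcommand{\ot}{\otimes}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\FP}{\mathsf{FP}}\newcommand{\shP}{\#\mathsf P}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Hom}{Hom}
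\DeclareMathOperator{\HOM}{HOM}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Link}{Link}\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Stab}{Stab}

\title{A complexity dichotomy for Reshetikhin-Turaev link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of exactly evaluating Reshetikhin-Turaev invariants of simply colored links in any modular or pseudo-unitary ribbon fusion category. The problem is solvable in polynomial time when the category satisfies a finite condition, which we call being Gaussian, and is $\shP$-hard otherwise. Such a category is Gaussian exactly when its nonzero link invariants generate a finitely generated multiplicative group. In the pseudo-unitary case the dichotomy holds for every set of simple colors, and so for the link invariant of each individual simple object. This turns the relative statement of Delaney and McPhail-Snyder, that zesting along the universal grading preserves complexity, into an absolute classification. We also extend their theorem to all gradings, by showing that zesting multiplies link invariants by an explicit function of the linking matrix.
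\end{abstract}

\maketitle

\section{Introduction}

A ribbon fusion category $\C$ assigns a number $\F_\C(L)$ to each framed link colored by its objects \cite{RT}, and the cost of computing this number depends delicately on the category. Jaeger, Vertigan, and Welsh \cite{JVW} proved that the Jones polynomial is $\shP$-hard to evaluate except at a few roots of unity. There are similar results for the HOMFLYPT and Kauffman polynomials \cite{Welsh}, and hardness results for certain Dijkgraaf-Witten invariants \cite{KR,KS}. Rowell \cite{Rowell} compared the known cases with the images of the braid group representations. Finite image does not guarantee an easy invariant: in the metaplectic categories studied by Hastings, Nayak, and Wang \cite{HNW}, one simple object has an easy invariant and another a $\shP$-hard one.

For closed $3$-manifolds the answer is now known. Proving a conjecture of Bridges and Samperton \cite{BS}, Galindo \cite{Ga26} showed that the invariant of a modular category is easy if the category is pointed and $\shP$-hard otherwise. Links behave differently, since the Ising category is not pointed but has easy link invariants. The general result on links closest to ours is a relative one. Delaney and McPhail-Snyder \cite{DMS} proved that zesting along the universal grading preserves the polynomial-time Turing degree of simply colored link invariants. They do not identify that degree, and they leave other gradings open.

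Here we identify the degree. For a nonempty set $\X$ of simple objects, let $\Link(\X)$ be the problem of computing $\F_\C(L)$ from a diagram of a link whose components are colored by members of $\X$. We may assume that $\X$ generates $\C$. Call $\X$ \emph{tame} if the nonzero values of $\Link(\X)$ generate a finitely generated subgroup of $\CC^\times$. Call it \emph{positive} if one of the following holds, where $\C_\ad$ is the adjoint subcategory and $\mathcal Z_2$ denotes the symmetric center:
\begin{enumerate}
\item[(P1)] the simple objects of $\mathcal Z_2(\C_\ad)$ have positive dimension;
\item[(P2)] $\X=\Irr\C$, and the simple objects of $\mathcal Z_2(\C)\cap\C_\ad$ have positive dimension.
\end{enumerate}
Every $\X$ is positive if $\C$ is pseudo-unitary or a Galois conjugate of such a category, and $\Irr\C$ is positive if $\C$ is modular.

The dividing line is the finite condition of Definition~\ref{def:gaussian}. Roughly, $\X$ is \emph{Gaussian} if condensing the transparent bosons of $\C_\ad$ leaves only invertible objects, and each color is a stabilizer state in the torus state spaces of the resulting theory.

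\begin{theorem}\label{thm:main}
Let $\X$ be a set of simple objects of a ribbon fusion category over $\CC$.
\begin{enumerate}
\item[(a)] If $\X$ is Gaussian, then $\Link(\X)$ is in $\FP$ and $\X$ is tame.
\item[(b)] If $\X$ is positive and not Gaussian, then $\Link(\X)$ is $\shP$-hard and $\X$ is not tame.
\end{enumerate}
\end{theorem}

The problem always lies in $\FP^{\shP}$, so positive sets of colors fall into at most two Turing degrees, whether or not their categories are related by zesting. For example, the link invariants of a modular category are easy if it is nilpotent of class at most $3$ and $\shP$-hard if it is not nilpotent (Corollary~\ref{cor:nilpotent}). We have not been able to remove positivity from (b). We know no example in which it fails, and any such example would produce a fusion category with no pivotal structure (Remark~\ref{rem:pivotal}).

Our second result needs no positivity. Write $\lk_{ij}$ for the linking matrix of $L$, with the framings on the diagonal.

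\begin{theorem}\label{thm:zest}
Let $\C^\zeta$ be a ribbon zesting of $\C$ with respect to any grading. There are nonzero scalars $\epsilon(X)$, $f(X)$, and $t^{(2)}(X,Y)$ such that for every link colored by simple objects $X_i$,
\[
\F_{\C^\zeta}(L)=\F_\C(L)\prod_i\epsilon(X_i)f(X_i)^{\lk_{ii}}\prod_{i<j}t^{(2)}(X_i,X_j)^{\lk_{ij}}.
\]
\end{theorem}

So the theorem of \cite{DMS} holds for all gradings, and the zest invariant of \cite{DKP,DMS} depends only on the colors and the linking matrix.

Several ingredients come from earlier work. Our reductions use polynomial interpolation, as in \cite{JVW}, and the theorem of Bulatov and Grohe \cite{BG}. The reduction in Section~\ref{sec:nonpointed} adapts Galindo's \cite{Ga26} to degenerate categories, and the one in Section~\ref{sec:nonstab} generalizes the embedding of the Ising model in \cite{HNW}. The algorithm uses the stabilizer formalism over abelian groups \cite{BV,BL} and the theory of symmetry defects \cite{Turaev,BBCW}. Evaluations by Gauss sums were known for particular families \cite{GJ,HNW,GR}.

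\subsection*{Layout of the paper}
Section~\ref{sec:background} fixes notation and rewrites link invariants in a crossed braided category. Section~\ref{sec:gaussian} defines Gaussian colors. Sections~\ref{sec:easy} and~\ref{sec:hard} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:consequences} gives consequences and proves Theorem~\ref{thm:zest}. Some computations with the crossed braiding are deferred to Appendix~\ref{sec:appendix}.

\section{Background on link invariants and de-equivariantization}\label{sec:background}

We collect the facts we need about links, counting problems, and stabilizer vectors, and then attach a crossed braided category to $\X$.

\subsection{Preliminaries}

\subsubsection{Colored links}
We follow \cite{EGNO} for fusion categories. We write $\beta$ for the braiding, $\theta$ for the twist, and $d_X$ for the dimension, which is real and nonzero when $X$ is simple. The category is fixed, and all arithmetic takes place exactly in a fixed number field. The input is an oriented, blackboard-framed diagram, whose size is its number of crossings and components. It can be turned into a closed braid in polynomial time \cite{Vogel}.

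Reversing a component dualizes its color, so we assume that $\X$ is closed under duals. Let $A$ be the universal grading group of $\C$, with identity $e$, and put $\D=\C_\ad=\C_e$. Colors extend linearly to the complexified Grothendieck ring, where multiplication corresponds to taking parallel copies. If $S_{xy}$ is the invariant of the Hopf link, then $\chi_y(x)=S_{xy}/d_y$ is a character of this ring and $S_{x^*y}=\overline{S_{xy}}$. The Kirby color $\Omega_\C=\sum_x d_x\,x$ has the \emph{killing property}: $\chi_y(\Omega_\C)$ is $\dim\C$ if $y$ is transparent and $0$ otherwise. We abbreviate $\Omega=\Omega_\D$.

\subsubsection{Counting problems}
Choosing bases of fusion spaces writes the trace of a colored braid as a state sum, with local weights from a fixed finite set; compare \cite{BS}. Counting the states in which each weight occurs a prescribed number of times is a $\shP$ problem. Hence $\Link(\X)\in\FP^{\shP}$.

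For a symmetric matrix $B$ and a loopless multigraph $\Gamma$, let $Z_B(\Gamma)=\sum_x\prod_{\{i,j\}}B(x_i,x_j)$. The sum is over labelings of the vertices and the product is over edges.

\begin{theorem}[\cite{BG}; see \cite{CG} for simple graphs]\label{thm:BG}
Suppose $B$ has nonnegative algebraic entries and a nonsingular $2\times2$ submatrix with at least three positive entries. Then computing $Z_B$ is $\shP$-hard.
\end{theorem}

\begin{lemma}\label{lem:sunit}
Let $\lambda_1>\dots>\lambda_r>0$ with $r\ge2$, and let $\gamma_1,\dots,\gamma_r\ne0$. The nonzero numbers among $s_k=\sum_j\gamma_j\lambda_j^k$, $k\geq1$, lie in no finitely generated subgroup of $\CC^\times$. The same holds for the nonzero values of $Z_B$, if $B$ is nonnegative and has two distinct positive entries or two distinct positive row sums.
\end{lemma}

\begin{proof}
In a finitely generated subgroup of $\CC^\times$ the equation $\sum_j\gamma_jx_j=1$ has only finitely many solutions with no vanishing subsum \cite{ESS}. For large $k$ the tuples $x_j=\lambda_j^k/s_k$ are distinct solutions of this kind. For the last claim, evaluate $Z_B$ on two vertices joined by $k$ edges, or on a star with $k$ leaves.
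\end{proof}

\subsubsection{Stabilizer vectors}
A \emph{Pauli space} is a nonzero finite-dimensional vector space with an irreducible group of operators that contains the scalars and is finite abelian modulo scalars. These \emph{Pauli operators} commute up to scalars. A \emph{stabilizer vector} is a nonzero vector that spans the joint fixed space of a set of Pauli operators. Duals and tensor products of Pauli spaces are Pauli spaces, so we may also speak of stabilizer maps.

By the Stone-von Neumann theorem a Pauli space is isomorphic to $\CC[K]$, for a finite abelian group $K$, with the group generated by scalars, translations, and multiplication by characters. In such a basis a stabilizer vector is supported on a coset, where it is a constant times a quadratic function \cite[Theorem~8]{BV}. Here $Q$ is \emph{quadratic} if $Q(0)=1$ and $Q(x+y)/Q(x)Q(y)$ is a bicharacter. The next facts are standard.

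\begin{lemma}\label{lem:stab}
\begin{enumerate}
\item[(a)] Suppose the Pauli operators are multiples of unitaries. Then $v\neq0$ is a stabilizer vector if and only if $|\langle v,pv\rangle|\in\{0,\|v\|^2\}$ for every unitary Pauli operator $p$.
\item[(b)] The projection of a stabilizer vector to the fixed space of a Pauli operator of finite order is zero or a stabilizer vector.
\item[(c)] Fix a finite list of stabilizer maps with algebraic entries. A closed tensor network built from them can be evaluated in polynomial time. Its value is zero or a product of numbers from a fixed finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $v$ is a stabilizer vector, then $pv$ is a joint eigenvector of the operators defining $v$, so it is proportional or orthogonal to $v$. Conversely, the Pauli operators modulo scalars form an orthogonal basis of the endomorphism algebra. So the projection onto $\CC v$ is a combination of those $p$ with $\langle v,pv\rangle\ne0$. By hypothesis these can be scaled to fix $v$, and the projection then fixes each of their common fixed vectors.

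(b) Let $v$ span the fixed space of a group $\Sigma$. The fixed space of the centralizer of $p$ in $\Sigma$ is spanned by the vectors $p^kv$, and the part of it fixed by $p$ is spanned by their average.

(c) Solving linear congruences reduces the network to zero, or to a product of constants times the sum of a quadratic function $Q$ over an explicit abelian group of bounded exponent. On the radical of the bicharacter, $Q$ is a character. If it is nontrivial the sum is zero; otherwise we pass to the quotient. Each primary part of the quotient has an orthogonal summand generated by one or two elements of any given basis \cite{Wall}. Splitting these off in turn factors the sum into sums of bounded length. See also \cite{CCL,BL}.
\end{proof}

\subsection{The crossed category of a set of colors}\label{sec:crossed}
Let $\E=\mathcal Z_2(\D)$. A simple object $Y\in\E$ has $\theta_Y=\pm1$ and $d_Y=\pm\FPdim Y$, and the two signs grade $\E$. The component where both are positive is $\Rep G$, with its usual ribbon structure, for a finite group $G$. Let $\M$ be the de-equivariantization of $\C$ by $\Rep G$.

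We use the following facts \cite{Mueger,DGNO}. The category $\M$ is spherical and braided $G$-crossed, with $\M^G=\C$. The forgetful functor $\Phi\colon\C\to\M$ preserves traces, and the simple summands of the image of a simple object form a $G$-orbit. The $A$-grading descends to $\M$. Its trivial component $\B=\M_e$ is a ribbon category of trivial $G$-degree, $\Phi\colon\D\to\B$ is a ribbon functor, and $\Phi(\Omega)=|G|\,\Omega_\B$. Finally, $\mathcal Z_2(\B)$ is the de-equivariantization of $\E$. Its simple objects therefore form a group $T$, embedded in $\{\pm1\}^2$ by twist and dimension. In particular $T$ acts freely on $\Irr\B$.

Each $\M_a$ lies in a single $G$-degree, which is central because $G$ preserves $\M_a$. Thus $A$ acts on $\M$ through the center of $G$, and the crossed braiding has the form
\[
c_{U,U'}\colon U\ot U'\to a(U')\ot U,\qquad U\in\M_a.
\]
We suppress coherence isomorphisms \cite{Ga17}. An object $X\in\C$ comes with isomorphisms $u^X_g\colon g(\Phi X)\to\Phi X$, and $\Phi(\beta_{X,Y})=(u^Y_a\ot1)\,c_{\Phi X,\Phi Y}$ for $X\in\C_a$.

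For $a,h\in A$ define the torus state space
\[
\HH_{a,h}=\bigoplus_{x\in\Irr\M_a}\HH_x,\qquad \HH_x=\Hom(h(x),x).
\]
A morphism $u\colon h(U)\to U$ with $U\in\M_a$ has a class $[U,u]\in\HH_{a,h}$, obtained by decomposing $U$ into simple objects and adding the diagonal entries of $u$.

Consider a link whose $i$th component has degree $a_i$, and call $h_i=\prod_ja_j^{\lk_{ij}}$ the \emph{holonomy} of that component. Given $U_i\in\M_{a_i}$ and $u_i\colon h_i(U_i)\to U_i$, label the component by $U_i$ at a base point and use $c^{\pm1}$ at the crossings. The label returns to the base point as $h_i(U_i)$, and we close up with $u_i$. This is the evaluation of \cite[Chapter~VI]{Turaev}. By naturality it is a multilinear function of the classes $[U_i,u_i]$. Sliding the isomorphisms $u^X_a$ from the crossings to the base points shows that \emph{$\F_\C(L)$ is its value on the classes $[\Phi X_i,u^{X_i}_{h_i}]$.}

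\section{Gaussian colors}\label{sec:gaussian}

Suppose that $\B$ is pointed. We show that the spaces $\HH_{a,h}$ then give rise to Pauli spaces, and use this to define Gaussian colors.

As an equivariantization of a graded extension of a pointed category, $\C$ is weakly group-theoretical \cite[Proposition~4.1]{ENO11}. It is therefore unitary \cite[Theorem~5.20]{GHR}, with unitary braiding \cite{Ga14}. The unitary ribbon structure differs from the given one by a character $\epsilon\colon A\to\{\pm1\}$. Passing to it leaves $\D$ unchanged and multiplies $\F_\C(L)$ by $\prod_i\epsilon(a_i)^{\lk_{ii}+1}$, so we use the unitary structure whenever $\B$ is pointed. Then $\M$ is unitary, and so are the $G$-action, $c$, and the $u^X_g$ \cite{Mueger}. We give $\HH_{a,h}$ the inner product in which the lines $\HH_x$ are orthogonal and unitaries have norm one.

Write $V=\Irr\B$ additively, and let $N$ be its exponent. The double braiding is a $G$-invariant bicharacter $b$ on $V$ with radical $T$. Either $T=0$, or $T=\{0,\psi\}$ with $\theta_\psi=c_{\psi,\psi}=-1$. The group $V$ acts transitively on each $\Irr\M_a$.

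\subsection{Wilson operators}
For $w\in V$ and $U\in\M_a$ the \emph{monodromy} is
\[
m_{w,U}=c_{U,w}c_{w,U}\colon w\ot U\to a(w)\ot U.
\]
Given invertible $y_1,y_2\in\B$ and a unitary $\iota\colon a(w)\ot y_1\to w\ot y_2$, define a natural isomorphism $\eta_U\colon y_1\ot U\to y_2\ot U$ on $\M_a$ by
\[
1_w\ot\eta_U=(\iota\ot1_U)\,m_{w,\,y_1\ot U}.
\]
A pair $\xi=(y,w)\in V^2$ is a \emph{cycle} for $(a,h)$ if $hy+aw=y+w$. Taking $y_1=h(y)$ and $y_2=y$, we obtain the \emph{Wilson operator}
\[
P_\xi[U,u]=[\,y\ot U,\ \eta_U\circ(1_{h(y)}\ot u)\,]
\]
on $\HH_{a,h}$. It runs $y$ along the longitude and $w$ along the meridian. It is unitary, sends $\HH_x$ to $\HH_{y\ot x}$, and depends on $\iota$ only through a phase.

For $z\in\B$ invertible and $p\colon U\to z\ot U$, put
\[
p^{U'}=(c_{z,U'}^{-1}\ot1)(1_{U'}\ot p)\colon U'\ot U\to z\ot U'\ot U.
\]
We say that an isomorphism $\varphi\colon U\to U''$ \emph{carries} $p$ to $(1_z\ot\varphi)\,p\,\varphi^{-1}$. The next two lemmas are proved in Appendix~\ref{sec:appendix}.

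\begin{lemma}\label{lem:eta}
\begin{enumerate}
\item[(a)] $\eta_{z\ot U}\,(c_{z,y_1}\ot1)=b(w,z)\,(c_{z,y_2}\ot1)(1_z\ot\eta_U)$ for $z\in V$.
\item[(b)] For $p\colon U\to z\ot U$, the isomorphism $\eta_U$ carries $p^{y_1}$ to $b(w,z)^{-1}p^{y_2}$.
\item[(c)] If $\eta,\eta'$ belong to cycles $\xi,\xi'$, then $\eta_{y'\ot U}(1\ot\eta'_U)$ is the natural isomorphism of $\xi+\xi'$, up to a scalar independent of $U$. Hence $P_\xi P_{\xi'}$ is a multiple of $P_{\xi+\xi'}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:fermion}
Suppose $T=\{0,\psi\}$. For each $h\in A$ there is a unique $\iota_h\colon h(\psi)\to\psi$ with $(\iota_h\ot1)\,m_{\psi,U}=1$ for all $U\in\M_h$. The Wilson operator $\Psi[U,u]=[\psi\ot U,\iota_h\ot u]$ is an involution commuting with all Wilson operators. Applying $\Psi$ to the color of an evenly framed component does not change the value of a link.
\end{lemma}

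Let $\pi^+=(1+\Psi)/2$, or $\pi^+=1$ if $T=0$, and put $\HH^+_{a,h}=\pi^+\HH_{a,h}$.

\begin{proposition}\label{prop:irreducible}
If $\HH^+_{a,h}\ne0$, the Wilson operators and the scalars make it a Pauli space. Each nonzero $\pi^+\HH_x$ is spanned by a stabilizer vector.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:eta}(c) the group is finite abelian modulo scalars. Let $V^a$ be the subgroup of $V$ fixed by $a$. If $aw-w\in T$ then $aw=w$, because $a$ preserves twists. Hence $((a-1)V)^\perp=V^a$, and so $(V^a)^\perp=(a-1)V+T$.

For $w\in V^a$ take $y_1=y_2=\tu$. Then $\eta$ is a scalar on each simple $x\in\M_a$, and by Lemma~\ref{lem:eta}(a) replacing $x$ by $z\ot x$ multiplies this scalar by $b(w,z)$. Together with the monodromy isomorphisms this gives
\[
(a-1)V\subseteq\Stab_V(x)\subseteq(a-1)V+T.
\]
It also shows that the operators $P_{(0,w)}$ separate simple objects up to the action of $T$. Their joint eigenspaces in $\HH^+_{a,h}$ are therefore the nonzero lines $\pi^+\HH_x$. It remains to see that the Wilson operators permute these lines transitively.

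Suppose $\pi^+\HH_x$ and $\pi^+\HH_{y\ot x}$ are nonzero. Then $hy-y\in\Stab_V(x)$, so $hy+aw=y+w+t$ for some $w\in V$ and $t\in T$. If $t=0$, then $P_{(y,w)}$ maps one line to the other.

If $t=\psi$, there is an isomorphism $\gamma\colon x\to\psi\ot x$. An isomorphism $u\colon h(x)\to x$ carries $h(\gamma)$ to $\varepsilon\gamma$, after identifying $h(\psi)$ with $\psi$ by $\iota_h$, where $\varepsilon$ is the eigenvalue of $\Psi$ on $\HH_x$. Take $y_1=h(y)$ and $y_2=y\ot\psi$, and consider
\[
(1_y\ot\gamma^{-1})\circ\eta_x\circ(1\ot u)\colon h(y\ot x)\to y\ot x.
\]
Its three factors carry $h(\gamma^y)$ successively to $\varepsilon\gamma^{h(y)}$, to $\varepsilon\gamma^{y\ot\psi}$, and to $-\varepsilon\gamma^y$. The second step is Lemma~\ref{lem:eta}(b). The third holds because $\gamma$ carries itself to $1_\psi\ot\gamma=-\gamma^\psi$. So $\Psi$ has opposite eigenvalues on $\HH_x$ and $\HH_{y\ot x}$, contrary to our assumption.
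\end{proof}

\subsection{Definition and first examples}

\begin{definition}\label{def:gaussian}
The set $\X$ is \emph{Gaussian} if $\B$ is pointed and, for all $X\in\X$ and $h\in A$, the vector
\[
v_{X,h}=\pi^+[\Phi X,u^X_h]\in\HH^+_{|X|,h}
\]
is zero or a stabilizer vector. The category $\C$ is Gaussian if $\Irr\C$ is.
\end{definition}

By Lemma~\ref{lem:stab}(a), the second condition is a finite list of equations. When $a=h=e$, the space $\HH^+_{e,e}$ is $\CC[V/T]$ with its translations and characters. For a simple $X\in\D$ the vector $v_{X,e}$ is a multiple of the indicator function of a $G$-orbit, so it is a stabilizer vector exactly when that orbit is a coset.

\begin{example}
Let $X$ be the spin $1/2$ object of $SU(2)_k$. If $\B$ is pointed then $d_X^2$ is an integer, so $k\in\{1,2,4\}$. At these levels $\B$ is pointed and $\M_{|X|}$ has one simple object, so $\{X\}$ is Gaussian. This recovers the result of \cite{JVW} at the points $e^{2\pi i/(k+2)}$.

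Now let $X$ be the spin $1$ object of $SU(2)_4$. Then $V=\ZZ/3$ and the orbit of $X$ is $\{1,2\}$, which is not a coset. So its invariant is $\shP$-hard, as in \cite{HNW}.
\end{example}

\section{Efficient computation for Gaussian colors}\label{sec:easy}

We now prove Theorem~\ref{thm:main}(a) by turning a closed braid into a network of stabilizer maps. The constructions do not depend on the inner product and can all be made over $\overline{\mathbb Q}$.

\subsection{Pauli objects}
For homogeneous $U\in\M$, consider the isomorphisms $p\colon U\to z\ot U$ with $z\in\B$ invertible. Identify two of them if they differ by an isomorphism of $z$, for instance by a scalar. They form a group $\Lambda(U)$ under $(1_z\ot p')\circ p$. Each monodromy $m_{w,U}$ defines an element of $\Lambda(U)$ after tensoring with $w^*$.

\begin{definition}
A \emph{Pauli object} is a nonzero homogeneous $U$ with a finite abelian subgroup $\Pi(U)\subseteq\Lambda(U)$ that contains the monodromies and whose representatives span $\Hom(U,z\ot U)$ for each $z\in V$. An isomorphism of Pauli objects is \emph{Clifford} if it carries one subgroup onto the other.
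\end{definition}

A simple object $x$ is a Pauli object with $\Pi(x)=\Lambda(x)\cong\Stab_V(x)$. If $U$ is a Pauli object, so is $g(U)$, with the subgroup $g(\Pi(U))$.

\begin{lemma}\label{lem:pauli}
If $U$ and $U'$ are Pauli objects, then so is $U\ot U'$, with the subgroup generated by the elements $p\ot1$ and $(p')^U$ for $p\in\Pi(U)$ and $p'\in\Pi(U')$. The crossed braiding $c_{U,U'}$ is Clifford.
\end{lemma}

\begin{proof}
The two families commute in $\Lambda(U\ot U')$ by naturality of $c$. They generate the monodromies by \eqref{eq:mtensor}. Since $U^*\ot z\ot U$ lies in $\B$,
\[
\Hom(U\ot U',z\ot U\ot U')\cong\bigoplus_{z'\in V}\Hom(U\ot z',z\ot U)\ot\Hom(U',z'\ot U'),
\]
so their products span.

Let $U\in\M_a$. By naturality and the hexagon axioms, $c_{U,U'}$ carries $p\ot1$ to $p^{a(U')}$. For $p'\colon U'\to z\ot U'$, it carries $(c_{U,z}\ot1)(1\ot p')$ to $a(p')\ot1$. Since $c_{U,z}=m_{z,U}c_{z,U}^{-1}$, the former element is the product of $(p')^U$ with a monodromy of $U$. Thus $c_{U,U'}$ carries a generating set to a generating set.
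\end{proof}

\begin{proposition}\label{prop:represent}
Every stabilizer vector $v\in\HH^+_{a,h}$ is a multiple of a class $[U,u]$ in which $U$ is a Pauli object and $u\colon h(U)\to U$ is Clifford.
\end{proposition}

\begin{proof}
Choose rescaled Wilson operators, including $\Psi$ if $T\neq0$, whose joint fixed space in $\HH_{a,h}$ is $\CC v$. They commute and satisfy $P^N=1$, since both statements hold up to scalars and $v$ is fixed. The product of the sums $\sum_{k<N}P^k$ therefore sends some $[x,u]$, with $x$ simple, to a nonzero multiple of $v$. Any isomorphism of simple objects is Clifford. So it suffices to show that if $[U,u]$ has the required form, then so does $\sum_{k<N}P^k[U,u]$.

Let $P$ come from the cycle $(y,w)$ and the natural isomorphism $\eta$. Put $Q=\bigoplus_{0\le k<N}y^{\ot k}$ and choose $\tau\colon\tu\cong y^{\ot N}$. Let $q$ act on the $k$th summand by $e^{2\pi ik/N}$. Let $s\colon Q\to y\ot Q$ be the identity $y^{\ot k}\to y\ot y^{\ot(k-1)}$ for $k\ge1$, and $\tau$ for $k=0$. The group generated by $q$ and $s$ makes $Q$ a Pauli object, whose monodromies are powers of $q$. Define
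\[
u_0=u,\qquad u_k=\eta_{y^{\ot(k-1)}\ot U}\circ(1_{h(y)}\ot u_{k-1}),\qquad u'=\bigoplus_{k<N}u_k.
\]
Then $[Q\ot U,u']=\sum_{k<N}P^k[U,u]$. We check that $u'$ is Clifford on each kind of generator.

Clearly $u'$ carries $h(q\ot1)$ to $q\ot1$.

By Lemma~\ref{lem:eta}(c), $u_N\,h(\tau\ot1)=\lambda(\tau\ot1)u$ for a scalar $\lambda$ independent of $(U,u)$. Then $P^N=\lambda$, so $\lambda=1$. Comparing summands now gives
\[
\eta_{Q\ot U}\circ(1\ot u')\circ h(s\ot1)=(s\ot1)\circ u'.
\]
Thus $u'$ carries $h(s\ot1)$ to the product of $s\ot1$ with an inverse monodromy.

Finally let $p\in\Pi(U)$, and suppose $u$ carries $h(p)$ to $p'\colon U\to z\ot U$. By Lemma~\ref{lem:eta}(b) and induction, $u_k$ carries $h(p^{y^{\ot k}})$ to $b(w,z)^{-k}(p')^{y^{\ot k}}$. So $u'$ carries $h(p^Q)$ to the product of $(p')^Q$ with a power of $q\ot1$.
\end{proof}

\subsection{Closed braids as stabilizer networks}
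Choose a finite abelian group $\widetilde V$ and a tensor functor $\mathrm{Vec}_{\widetilde V}\to\B$ that is surjective on simple objects. This is possible because the associator of each cyclic subgroup of $V$ becomes trivial when pulled back to $\ZZ/2N$, and the braiding lets us multiply the resulting functors. The braiding of $\B$ pulls back to a bicharacter on $\widetilde V$. The graded spaces
\[
\HOM(U,U')=\bigoplus_{z\in\widetilde V}\Hom(U,z\ot U')
\]
are the morphisms of a category, with composition $\alpha'\cdot\alpha=(1_z\ot\alpha')\alpha$. In it, all simple objects of a given $\M_i$ are isomorphic. Fix a simple $r_i\in\M_i$ for each $i\in A$, with $r_e=\tu$. Every nonzero homogeneous element of the algebra $D_i=\HOM(r_i,r_i)$ is invertible.

For a Pauli object $U\in\M_a$ set $E(i,U)=\HOM(r_{ia},r_i\ot U)$. We let the following operators act on it:
\begin{enumerate}
\item[(i)] postcomposition with homogeneous representatives of $\Pi(r_i\ot U)$;
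\item[(ii)] precomposition with nonzero homogeneous elements of $D_{ia}$;
\item[(iii)] characters of $\widetilde V$, acting through the grading.
\end{enumerate}
They commute up to scalars and generate a finite group modulo scalars. An invariant subspace is graded, by (iii). A nonzero homogeneous element is a split monomorphism, so it generates $E(i,U)$ under (i). Hence $E(i,U)$ is a Pauli space. A Clifford isomorphism $U\to U'$ induces a map $E(i,U)\to E(i,U')$ that conjugates Pauli operators to Pauli operators, and by Schur's lemma this is a stabilizer map.

Now consider the composition map
\[
\kappa\colon E(i,U)\ot E(ia,U')\to E(i,U\ot U'),\qquad\alpha\ot\alpha'\mapsto(\alpha\ot1)\cdot\alpha'.
\]
In the graded category $r_i\ot U$ is a direct sum of copies of $r_{ia}$, so $\kappa$ identifies its target with the tensor product over $D_{ia}$. Equivalently, the target is the space of coinvariants of the finite group $\Delta$ of Pauli operators
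\[
\alpha\ot\alpha'\mapsto(\alpha\cdot\delta^{-1})\ot((\delta\ot1)\cdot\alpha'),\qquad 0\ne\delta\in D_{ia}\text{ homogeneous}.
\]
Let $\kappa^-$ be the section of $\kappa$ whose image is the space of $\Delta$-invariants.

\begin{lemma}\label{lem:kappa}
Both $\kappa$ and $\kappa^-$ are stabilizer maps.
\end{lemma}

\begin{proof}
We claim that each generating Pauli operator $p$ on the target satisfies $p\kappa=\kappa\tilde p$ for a Pauli operator $\tilde p$ on the source. This is clear for (ii), for (iii), and for the elements of (i) coming from $\Pi(r_i\ot U)$. For $p'\in\Pi(U')$, naturality gives
\[
(p')^{r_i\ot U}\cdot(\alpha\ot1)=\chi(z)\,(\alpha\ot1)\cdot(p')^{r_{ia}}
\]
when $\alpha$ has degree $z$. Here $\chi$ is the character given by braiding with the degree of $p'$. This proves the claim.

A $\Delta$-invariant map satisfying the same equations as $\kappa$ has the form $\varphi\kappa$, where $\varphi$ commutes with every $p$. So $\varphi$ is a scalar, and $\kappa$ is a stabilizer map. Each $\tilde p$ commutes with $\Delta$ up to scalars, and applying $\kappa$ shows that these scalars are $1$. Hence $\tilde p\kappa^-=\kappa^-p$, and the same argument applies to $\kappa^-$.
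\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Adding a kink multiplies $\F_\C(L)$ by a twist, so we may assume $L$ is a closed braid with even framings. By Lemma~\ref{lem:fermion} we may color its $i$th component by $v_{X_i,h_i}$. If one of these vectors is zero, so is $\F_\C(L)$.

Otherwise Proposition~\ref{prop:represent} and Lemma~\ref{lem:pauli} express $\F_\C(L)$ as a product of constants times $\Tr\varphi$. Here $\varphi\in\End(U_1\ot\dots\ot U_n)$ is a composite of Clifford isomorphisms, each acting on one factor or on two adjacent factors. The objects and isomorphisms come from a fixed finite list.

Let $U=U_1\ot\dots\ot U_n\in\M_a$. The simple objects of $\M_a$ have the same dimension, and they occur equally often among the $z^*\ot r_a$ for $z\in\widetilde V$. Hence $\Tr\varphi$ is a constant, depending only on $a$, times the ordinary trace of $\varphi$ on $E(e,U)$.

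Let $i_k$ be the degree of $U_1\ot\dots\ot U_{k-1}$. Iterating $\kappa$ identifies $E(e,U)$ with the coinvariants of $n-1$ commuting groups $\Delta$ acting on $\bigotimes_kE(i_k,U_k)$. The product of the $n-1$ local projections $\kappa^-\kappa$ is a projection with the same kernel as this quotient map. An isomorphism $\varphi'$ of two adjacent factors lifts to the local map $\kappa^-\varphi'\kappa$, and an isomorphism of one factor lifts to the map it induces on that factor. The trace we want is the trace of the composite of these lifts with the projection. This is a closed network of polynomially many stabilizer maps from a fixed list, so Lemma~\ref{lem:stab}(c) gives both assertions.
\end{proof}

\section{Hardness for non-Gaussian colors}\label{sec:hard}

We first show that a positive set of colors can simulate the Kirby color $\Omega$ of the adjoint subcategory. We then use $\Omega$ to encode $Z_B$ for a suitable matrix $B$, with one construction for each way of failing to be Gaussian.

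\subsection{Interpolating the Kirby color}
For sets of colors $\Y$ and $\Y'$, write $\Y'\preceq\Y$ if $\Link(\Y')$ is polynomial-time Turing reducible to $\Link(\Y)$ and tameness of $\Y$ implies tameness of $\Y'$. Rescaling a color by a nonzero algebraic number affects neither property.

\begin{lemma}\label{lem:interp}
Let $\omega_k=\sum_{j=1}^r\lambda_j^k\omega^{(j)}$, where $\lambda_1>\dots>\lambda_r>0$ and the coefficients of the colors $\omega^{(j)}$ are algebraic. Fix nonzero algebraic numbers $\rho,\rho'$. Suppose that for $k\ge1$ components colored by $\rho'\rho^k\omega_k$ can be replaced by $\Y$-colored links without changing the invariant, in time polynomial in $k$ and the size of the diagram. Then $\Y\cup\{\omega\}\preceq\Y$ for $\omega=\omega^{(1)}$ and for $\omega=\omega_0$.
\end{lemma}

\begin{proof}
Color $n$ marked components of a link by $\omega_k$. The value is $s_k=\sum_\nu\gamma_\nu\nu^k$, where $\nu$ runs over the distinct products of $n$ of the $\lambda_j$. There are at most $(n+1)^r$ of these, so a Vandermonde system recovers all $\gamma_\nu$ in polynomial time. The values for $\omega^{(1)}$ and $\omega_0$ are $\gamma_{\lambda_1^n}$ and $\sum_\nu\gamma_\nu$. If $\Y$ is tame, then by Lemma~\ref{lem:sunit} at most one $\gamma_\nu$ is nonzero, and it equals $s_1/\nu$.
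\end{proof}

\begin{proposition}\label{prop:kirby}
If $\X$ is positive then $\X\cup\{\Omega\}\preceq\X$.
\end{proposition}

\begin{proof}
Let $W_0=\bigotimes_{X\in\X}X$. Every simple object is a summand of a power of $W_0$, so $W_0\ot W_0^*$ generates $\D$. It also contains $\tu$. Multiplication by it on the Grothendieck ring of $\D$ is thus a primitive nonnegative matrix, and it is positive semidefinite. Its top eigenspace is spanned by
\[
R=\sum_{y\in\Irr\D}\FPdim(y)\,y.
\]
Applying Lemma~\ref{lem:interp} to the cables $(W_0\ot W_0^*)^{\ot k}$ gives $\X\cup\{R\}\preceq\X$.

We claim there is a link $L_0$ colored by $\X\cup\{R\}$, with a component colored $R$, such that $\rho=\F_\C(L_0)\ne0$. Under (P2), the killing property shows that the Hopf link colored $(R,\Omega_\C)$ has value $\dim\C\sum_y\FPdim(y)d_y>0$. The sum is over the simple objects of $\mathcal Z_2(\C)\cap\D$. So some Hopf link colored $(R,X)$ with $X$ simple will do.

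Under (P1), the same computation in $\D$ shows that $\chi_o(R)\neq0$ for some $o\in\Irr\D$. Since $yR=\FPdim(y)R$, this happens exactly when $\chi_o=\FPdim$ on $\D$. For two such objects,
\[
d_o\FPdim(o')=S_{oo'}=d_{o'}\FPdim(o),
\]
so their dimensions have the same sign. The Hopf link colored $(R,R)$ has value $\FPdim(\D)\sum_o\FPdim(o)d_o$, which is therefore nonzero. This proves the claim.

Add to $L_0$ a curve $K$ parallel to an $R$-colored component. If $K$ is colored by $y\in\Irr\D$, the resulting link has value $\rho\FPdim(y)$. Taking a connected sum along $K$ therefore multiplies the value of any $y$-colored component by $\rho\FPdim(y)/d_y$. An $R$-colored component with $2k-1$ such summands acts as the color $\rho^{2k-1}\omega_k$, where
\[
\omega_k=\sum_{y\in\Irr\D}d_y\left(\frac{\FPdim y}{d_y}\right)^{2k}y.
\]
Since $\omega_0=\Omega$, a second use of Lemma~\ref{lem:interp} finishes the proof.
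\end{proof}

\subsection{The non-pointed case}\label{sec:nonpointed}

\begin{proposition}\label{prop:nonpointed}
If $\B$ is not pointed, then $\Link(\{\Omega\})$ is $\shP$-hard and $\{\Omega\}$ is not tame.
\end{proposition}

\begin{proof}
Up to a factor $|G|$ per component we may work in $\B$ with the color $\Omega_\B$. Put $B(x,y)=|S_{xy}|^2/d_x^2d_y^2$ for $x,y\in\Irr\B$. Since $T$ acts freely, $\tu$ is the only transparent summand of $x\ot x^*$. The killing property then has two consequences. First,
\begin{equation}\label{eq:rowsum}
\sum_yd_y^2B(x,y)=d_x^{-2}\sum_yd_y^2\,\chi_y(x\ot x^*)=\frac{\dim\B}{d_x^2}.
\end{equation}
Second, an $\Omega_\B$-colored ring around two antiparallel $x$-colored strands replaces them by a cup and a cap, with a factor $\dim\B/d_x$.

Given $\Gamma$ with $m$ edges, take a split union of an unknot for each vertex, and of a positive and a negative Hopf link for each edge. In each Hopf link, band the two components to the unknots of the two endpoints, respecting orientations. Put a ring around each of the $4m$ bands, and color everything by $\Omega_\B$. The rings cut the bands, so the value is
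\[
(\dim\B)^{4m}\sum_x\prod_id_{x_i}^2\prod_{\{i,j\}}B(x_i,x_j).
\]
By \eqref{eq:rowsum}, first attaching a pendant edge at each vertex replaces every factor $d_{x_i}^2$ by $\dim\B$. We obtain $Z_B(\Gamma)$ times explicit powers of $\dim\B$.

The row and column of $B$ indexed by $\tu$ consist of ones. If some entry is not $1$, Theorem~\ref{thm:BG} applies. So does Lemma~\ref{lem:sunit}: either $B$ has two distinct positive entries, or it is a $0$--$1$ matrix with two distinct positive row sums.

It remains to show that $\B$ is pointed if all entries are $1$. In that case \eqref{eq:rowsum} gives $d_x^2=1$ for all $x$, so $\dim\B$ equals the rank $r$ of $\B$. For each of the $r$ characters $\chi$ of the Grothendieck ring, put $f_\chi=\sum_x|\chi(x)|^2$. Orthogonality gives $\sum_\chi1/f_\chi=1$, and $\dim\B/f_\chi$ is an algebraic integer by \cite[Theorem~2.13]{Ostrik}. The positive numbers $r/f_\chi$ have mean $1$. They are permuted by the Galois group, so their product is a positive integer. By the inequality of arithmetic and geometric means they all equal $1$. Taking $\chi=\FPdim$ gives $\sum_x\FPdim(x)^2=r$, so $\B$ is pointed.
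\end{proof}

\subsection{The non-stabilizer case}\label{sec:nonstab}

\begin{proposition}\label{prop:nonstab}
Suppose $\B$ is pointed and some $v=v_{X,h}$ is neither zero nor a stabilizer vector. Then $\Link(\X\cup\{\Omega\})$ is $\shP$-hard and $\X\cup\{\Omega\}$ is not tame.
\end{proposition}

\begin{proof}
Let $a=|X|$, and let $W$ be a tensor product of members of $\X$ of degree $h$. For $y,w\in V$ take strands labeled $w,y,X,X^*,\Omega,W$ from left to right. Apply the double braiding of the bundle $(y,X,X^*)$ with $(\Omega,W)$, then the double braiding of $w$ with $(y,X)$, and close the last four strands on the right. In $\M$ this tangle is a morphism
\[
\Theta_{y,w}\colon w\ot y\to a(w)\ot h(y).
\]
It vanishes unless $\xi=(y,w)$ is a cycle. In that case, by the definition of $P_\xi$, the composite $\iota\circ\Theta_{y,w}$ is the scalar $\ell(P_\xi[\Phi X,u_h^X])$. Here $\ell[U,u]$ is the value of two parallel $0$-framed unknots, colored $[U,u]$ and $X^*$, encircled by rings colored $\Omega$ and $W$.

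To compute $\ell$, fuse the two unknots into one with color
\[
[U\ot\Phi X^*,\,u\ot u_h^{X^*}]\in\HH_{e,h}.
\]
The $\Omega$-ring kills $\HH_z$ for $z\notin T$. On $[\tu,1]$ the link takes the value $\rho=|G|\,|V|\,d_W\ne0$, and by Lemma~\ref{lem:fermion} it takes the same value on $[\psi,\iota_h]$.

The coefficient of $[\tu,1]$ in the fused color is the trace of $\alpha\mapsto u\,h(\alpha)\,(u_h^X)^{-1}$ on $\Hom(\Phi X,U)$. Since $u_h^X$ is unitary, this trace is $\langle[\Phi X,u_h^X],[U,u]\rangle$. The coefficient of $[\psi,\iota_h]$ is the same expression with $\Psi[U,u]$ in place of $[U,u]$. Hence $\ell=\rho|T|\langle v,\cdot\rangle$.

The mirror image of the tangle evaluates to $\Theta_{y,w}^\dagger$. So $\Theta_{y,w}^\dagger\Theta_{y,w}$ is the scalar
\[
\phi(\xi)=\begin{cases}\rho^2|T|^2\,|\langle v,P_\xi v\rangle|^2&\text{if $\xi$ is a cycle,}\\0&\text{otherwise.}\end{cases}
\]
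It is algebraic, being the value of a tangle. By Lemmas~\ref{lem:stab}(a) and~\ref{lem:eta}(c), some $\xi_0$ has $0<\phi(\xi_0)=\phi(-\xi_0)<\phi(0)$. Define a symmetric matrix on $V^2$ by $B(\xi,\xi')=\phi(\xi+\xi')$. Its submatrix with rows $0,\xi_0$ and columns $0,-\xi_0$ is positive and nonsingular, so Theorem~\ref{thm:BG} and Lemma~\ref{lem:sunit} apply to $B$.

Given $\Gamma$ with $n$ vertices, take two vertical strands $w_i,y_i$ for each vertex $i$. For each edge $\{i,j\}$ in turn, use a braid to bring $w_i,w_j,y_i,y_j$ together in this order, insert the tangle $\Theta^\dagger\Theta$ with both open strands doubled, and undo the braid. Close up and color these $2n$ components by $\Omega$.

Their holonomies are trivial, because $\Theta$ and its mirror image contribute opposite linking numbers. So each has the color $|G|\sum_{z\in V}[z,1]$ in $\M$. For labels $\xi_i=(y_i,w_i)$, the edge $\{i,j\}$ contributes the scalar $\phi(\xi_i+\xi_j)$. The link therefore has value $|G|^{2n}Z_B(\Gamma)$.
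\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Combine Propositions~\ref{prop:kirby}, \ref{prop:nonpointed}, and~\ref{prop:nonstab}.
\end{proof}

\begin{remark}\label{rem:pivotal}
Positivity was used only to find the link $L_0$. The condition on $\mathcal Z_2(\C)\cap\C_\ad$ in (P2) also arises in work of Li and Ruan on property F \cite{LR}. They show that it always holds if and only if every braided fusion category is pivotal.

In the same spirit, (P1) always holds if every fusion category is pivotal, as conjectured in \cite{ENO05}. To see this, write $\E=\Rep(G',z)$. It embeds in the adjoint subcategory of the unitary braided category $\mathcal U=\Rep(S_3\wr G')\boxtimes\mathrm{Ising}$. The fusion category $\C\boxtimes_\E\mathcal U$ contains $\C$ and $\mathcal U$, with the two copies of $\E$ identified. All pivotal structures on a fusion category agree on its adjoint subcategory. So a pivotal structure on $\C\boxtimes_\E\mathcal U$ forces $\E$ to have the same dimensions in $\C$ as in $\mathcal U$, where they are positive.
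\end{remark}

\section{Fusion rules and zesting}\label{sec:consequences}

We first give cases in which the fusion rules decide the dichotomy, and then return to zesting.

\subsection{Nilpotent categories}
Recall that $\C$ is \emph{nilpotent of class at most $n$} if taking the adjoint subcategory $n$ times gives $\mathrm{Vec}$ \cite{GN}.

\begin{corollary}\label{cor:nilpotent}
\begin{enumerate}
\item[(a)] If $\X$ is positive and $\FPdim(X)^2\notin\ZZ$ for some $X\in\X$, then $\Link(\X)$ is $\shP$-hard.
\item[(b)] If $\D_\ad\subseteq\mathcal Z_2(\D)$, in particular if $\C$ is nilpotent of class at most $3$, then $\Link(\Irr\C)\in\FP$.
\item[(c)] If $\C$ is modular and not nilpotent, then $\Link(\Irr\C)$ is $\shP$-hard.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If $\B$ is pointed, $\Phi(X\ot X^*)$ is a sum of invertible objects, so it has integer Frobenius-Perron dimension.

(b) In class at most $3$ the category $\D_\ad$ is pointed, and invertible objects centralize $\D$. So assume $\D_\ad\subseteq\E$. For $y\in\Irr\B$ and $g\in G$, the object $g(y)\ot y^*$ is then transparent. Since $T$ acts freely, $y$ is invertible. Since $G$ preserves twists, $g(y)\cong y$.

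The group $G$ acts on $\HH_{a,h}$ by $[U,u]\mapsto[g(U),g(u)]$. This action commutes with $\Psi$ and conjugates each $P_\xi$ to a multiple of $P_{g\xi}=P_\xi$. By irreducibility, $G$ acts on $\HH^+_{a,h}$ by Pauli operators. The class $[\Phi X,u^X_h]$ is $G$-invariant and supported on one orbit, so $v_{X,h}$ is the average over $G$ of a vector in some $\pi^+\HH_x$. If it is nonzero, these Pauli operators have a common fixed vector and so commute. Then $v_{X,h}$ is a stabilizer vector by Proposition~\ref{prop:irreducible} and Lemma~\ref{lem:stab}(b).

(c) Suppose $\C$ is Gaussian. Then every $G$-orbit in $V/T$ is a coset, and the same is true in every subquotient. In a simple subquotient, each orbit is a coset of an invariant subgroup. The orbit of a nonzero element omits $0$, so it is a point.

Thus there is a chain of invariant subgroups $V=V_0\supset\dots\supset V_n=T$ with $G$ acting trivially on each $V_k/V_{k+1}$. Let $\D_k$ consist of the objects whose image under $\Phi$ is supported in $V_k$. Then $(\D_k)_\ad\subseteq\D_{k+1}$ and $\D_n=\E$. In a modular category the centralizer of $\C_\ad$ is pointed \cite{GN}, so $\E$ is pointed and $\C$ is nilpotent.
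\end{proof}

No bound on the nilpotency class can serve as the criterion, as the next example shows.

\begin{example}
Let $O=\mathbb F_2[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$, with maximal ideal $I$. Then $O^\times=1+I$ has exponent $2$, and the affine group $H=O\rtimes O^\times$ has class $n+1$. So $\C=\mathcal Z(\mathrm{Vec}_H)$, which contains $\Rep H$, has class at least $n+1$. We claim that it is Gaussian.

Its link invariant is a sum over homomorphisms from the link group to $H$. Each component contributes the character of its color, evaluated on the images $(r,a)$ and $(s,h)$ of its meridian and longitude. The colors determine the $O^\times$-part of the homomorphism, and the $O$-part ranges over an $\mathbb F_2$-vector space.

By Clifford theory, a simple object supported on the class of $(r_0,a)$ is induced from a representation of a subgroup of the centralizer in which the annihilator of $1+a$ in $O$ acts by a character. Extend this to a character $\lambda$ of $O$. Summing over the conjugating elements $(gt,g)$, the contribution of the component is a constant depending on the color and $h$, times
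\[
\sum_{\substack{g\in1+I,\ t\in O\\ r+(1+a)t=gr_0}}\lambda\bigl(g(s+(1+h)t)\bigr).
\]
The constraint is affine and the summand is quadratic in $(g,t,r,s)$. So $\F_\C(L)$ is a product of such constants times a quadratic Gauss sum over $\mathbb F_2$. Thus $\Irr\C$ is tame, and it is Gaussian by Theorem~\ref{thm:main}(b).
\end{example}

\subsection{Zesting with respect to an arbitrary grading}
We recall what we need from \cite{DGPRZ}. For $X$ and $Y$ of degrees $a$ and $b$ in the chosen grading, the zested product is $X\ot Y\ot\lambda(a,b)$. Here $\lambda(a,b)$ is invertible of trivial degree, and is $\tu$ if $a$ or $b$ is trivial. The zested associator braids $\lambda(a,b)$ past the third factor and applies an isomorphism of invertible objects. For simple $X,Y$ the zested braiding is $\beta_{X,Y}$ tensored with an isomorphism $\lambda(a,b)\to\lambda(b,a)$. The trivial component is unchanged as a ribbon category.

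For simple $X,Y$ define $\epsilon(X)=d^\zeta_X/d_X$ and $f(X)=\theta_X^\zeta/\theta_X$, and define scalars $t(X)$ and $t^{(2)}(X,Y)$ by
\[
\beta^\zeta_{X,X}=t(X)\,\beta_{X,X}\ot1,\qquad\beta^\zeta_{Y,X}\beta^\zeta_{X,Y}=t^{(2)}(X,Y)\,\beta_{Y,X}\beta_{X,Y}\ot1.
\]
The product of $X$ with its dual is unchanged by zesting, so $\epsilon(X)^2=1$.

\begin{proof}[Proof of Theorem~\ref{thm:zest}]
Write $L$ as the closure of a braid with strand colors $Y_1,\dots,Y_n$. Braiding the invertible factors to the right identifies the zested product of the $Y_k$ with $Y_1\ot\dots\ot Y_n\ot\lambda$, for an invertible $\lambda$. As in \cite{DGPRZ,DKP}, each braid generator then acts as it does in $\C$, tensored with an isomorphism of invertible objects.

Label the strands by the components of $L$. On the group of label-preserving braids, the two actions differ by a character $J$. This group is generated by conjugates of full twists of two adjacent strands, and conjugates of half twists of two adjacent strands with the same label. On these generators the associators cancel, and $J$ takes the values $t^{(2)}$ and $t$. Hence on our braid
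\[
J=\prod_it(X_i)^{\lk_{ii}}\prod_{i<j}t^{(2)}(X_i,X_j)^{\lk_{ij}}.
\]

Next we compare traces. On the universal graded component containing $Y_1\ot\dots\ot Y_n$, the additive function $\delta(Y)=d^\zeta_{Y\ot\lambda}$ satisfies $\delta(D\ot Y)=d_D\,\delta(Y)$ for $D\in\C_\ad$. Applying it to $(Y\ot Y^*)\ot Y'\cong(Y'\ot Y^*)\ot Y$ shows that $\delta(Y)/d_Y$ is the same for all simple $Y$ in this component. So $\Tr^\zeta(\varphi\ot1_\lambda)$ is a constant multiple of $\Tr\varphi$, and taking $\varphi=1$ shows that the constant is $\prod_k\epsilon(Y_k)$.

The number of strands in the $i$th component is congruent to $\lk_{ii}+1$ modulo $2$. The factor relating the two invariants is therefore $J\prod_i\epsilon(X_i)^{\lk_{ii}+1}$. The closure of a single crossing gives $f(X)=\epsilon(X)t(X)$, and the formula follows.
\end{proof}

For the universal grading, the factor just computed is the zest invariant $\mathcal J_\zeta(L)$ of \cite{DMS}. So that invariant can be read off by counting crossings with signs.

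\begin{remark}
The relative complexity of closed $3$-manifold invariants is also left open in \cite{DMS}. When $\C$ and $\C^\zeta$ are both modular it is settled by Galindo's theorem \cite{Ga26}. Zesting preserves Frobenius-Perron dimensions, so the categories are either both pointed or both non-pointed. The two problems lie in $\FP^{\shP}$, so they are polynomial-time Turing equivalent.
\end{remark}

\appendix
\section{Computations with the crossed braiding}\label{sec:appendix}

For $U\in\M_a$, $U'\in\M_{a'}$, and $w,w'\in\B$, the hexagon axioms and naturality give
\begin{align}
m_{w,U\ot U'}&=(m_{a'(w),U}\ot1)(c_{a'(w),U}^{-1}\ot1)(1_U\ot m_{w,U'})(c_{w,U}\ot1),\label{eq:mtensor}\\
m_{w\ot w',U}&=(1_{a(w)}\ot m_{w',U})(c_{w',a(w)}\ot1)(1_{w'}\ot m_{w,U})(c_{w',w}^{-1}\ot1).\label{eq:mproduct}
\end{align}
For $z\in\B$ the first of these becomes
\begin{equation}\label{eq:mz}
m_{w,z\ot U}=(c_{z,a(w)}\ot1)(1_z\ot m_{w,U})(c_{w,z}\ot1).
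\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:eta}]
(a) Tensor the left side with $1_w$. By naturality of $m$ and \eqref{eq:mz}, it becomes
\[
(\iota\ot1_z\ot1_U)(c_{z,\,a(w)\ot y_1}\ot1)(1_z\ot m_{w,\,y_1\ot U})(c_{w,z}\ot1).
\]
Moving $\iota$ through the braiding gives
\[
(c_{z,\,w\ot y_2}\ot1)(1_{z\ot w}\ot\eta_U)(c_{w,z}\ot1).
\]
Since $c_{z,w}c_{w,z}=b(w,z)$, this is $1_w$ tensored with the right side.

(b) Naturality gives $\eta_{z\ot U}(1\ot p)=(1\ot p)\eta_U$. Substitute (a) into this equation.

(c) By (a), $\eta_{y'\ot U}$ agrees with $1_{y'}\ot\eta_U$ up to isomorphisms of invertible objects that do not depend on $U$. By \eqref{eq:mproduct} and \eqref{eq:mz}, the composite of the monodromies for $w$ and $w'$ agrees in the same sense with the monodromy for $w\ot w'$. Any two isomorphisms between given invertible objects are proportional, so the claim follows.
\end{proof}

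\begin{proof}[Proof of Lemma~\ref{lem:fermion}]
For one simple $x\in\M_h$ there is a unique $\iota_h$ with $m_{\psi,x}=\iota_h^{-1}\ot1_x$. Since $\psi$ is transparent in $\B$, \eqref{eq:mz} shows that the same $\iota_h$ works for every $z\ot x$, hence for all of $\M_h$. Equation \eqref{eq:mtensor} gives $\iota_{hh'}=\iota_{h'}\circ h'(\iota_h)$.

The defining equation says that $(\iota_h\ot1)c_{U,\psi}=c_{\psi,U}^{-1}$. So $\iota_h\ot\iota_h$ has the same property for $\psi\ot\psi\cong\tu$, and it corresponds to the identity of $\tu$. Hence $\Psi^2=1$. Lemma~\ref{lem:eta}(a) with $z=\psi$ shows that $\Psi$ commutes with the Wilson operators.

Applying $\Psi$ to the color of a component adds a parallel $\psi$-colored curve, closed up by $\iota_h$. Use the multiplicativity of the $\iota_h$ to distribute this morphism among the undercrossings of the new curve. The defining equation then turns each undercrossing into an overcrossing. The curve can be pulled off the link, and it contributes $\theta_\psi^{\lk_{ii}}d_\psi$, which is $1$ when the framing is even.
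\end{proof}

\end{document}
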